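\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newcommand\B{\mathbb B}
\newcommand\C{\mathbb C}
\newcommand\N{\mathbb N}
\newcommand\cc{\mathfrak c}
\newcommand\CH{\mathrm{CH}}
\newcommand\PNfin{\mathcal P(\N)/\mathrm{fin}}
\newcommand\restr{\mathbin{\upharpoonright}}
\DeclareMathOperator\St{St}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\cl{cl}
\DeclareMathOperator\id{id}
\DeclareMathOperator\supp{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title[Fewest extendable automorphisms]{Embeddings into $\PNfin$ with the fewest extendable automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming $\CH$, we determine, for every Boolean algebra of size at most $\cc$, the automorphisms that extend along all of its embeddings into $\PNfin$, and we construct one embedding along which no other automorphism extends. This characterizes the algebras that can be embedded so that only the identity extends, and answers a question of Bella, Dow, Hart, Hru\v s\'ak, van Mill and Ursino. We also construct embeddings with a prescribed group of extendable automorphisms, and embeddings whose range has trivial stabilizer.
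\end{abstract}

\maketitle

\section{Introduction}

Two groups measure the symmetry of an embedding $e:\B\to\PNfin$ of a Boolean algebra. One is the group $E_e$ of automorphisms of $\B$ that extend along $e$ to automorphisms of $\PNfin$. The other is the group $R_e$ of automorphisms of $\PNfin$ that map $e[\B]$ onto itself; $E_e$ is a quotient of $R_e$.

Under the Continuum Hypothesis every algebra of size at most $\cc$ has an embedding with $E_e=\Aut(\B)$; this is due to Grzech, see \cite[Theorem 2.1]{BDH}. Our subject is how small $E_e$ can be. The best earlier result known to us is the main theorem of Bella, Dow, Hart, Hru\v s\'ak, van Mill and Ursino \cite[Theorem 3.5]{BDH}.

\begin{theorem}[$\CH$]\label{old}
If $|\B|=\cc$ and $\mathfrak r(\B)>\omega$ then $E_e=\{\id\}$ for some embedding $e:\B\to\PNfin$.
\end{theorem}

Here $\mathfrak r(\B)>\omega$ means that any countably many non-zero elements are split by a single element. Those authors asked whether it suffices that $\mathfrak u(\B)>\omega$, i.e., that no ultrafilter on $\B$ be countably generated \cite[Question 4.4]{BDH}.

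We find the least possible $E_e$ with no hypothesis on $\B$ other than its size. Identify automorphisms of $\B$ with autohomeomorphisms of the Stone space $\St(\B)$, and put $\supp h=\{x:h(x)\ne x\}$. Call $h$ \emph{nice} if the closure of $\supp h$ is a hereditarily separable, hereditarily Lindel\"of $G_\delta$-subset of $\St(\B)$.

\begin{theorem}[$\CH$]\label{main}
Let $\B$ be a Boolean algebra of size at most $\cc$. Every nice automorphism of $\B$ extends along every embedding into $\PNfin$, and there is an embedding along which only the nice automorphisms extend.
\end{theorem}

This gives a necessary and sufficient condition for the conclusion of Theorem~\ref{old}, and a positive answer to the question (Corollary~\ref{char}). In Section~\ref{inter} the same construction is used to prescribe $E_e$; for the measure algebra we find all the groups that occur. In Section~\ref{rigid} we show that the hypothesis of Theorem~\ref{old} even yields an embedding with $R_e=\{\id\}$, a conclusion obtained for $\B=\PNfin$ in \cite[Theorem 4.6]{BDH}. Under $\diamondsuit$ the condition $\mathfrak u(\B)>\omega$ does not suffice for this stronger conclusion.

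We assume $\CH$ throughout. Apart from open subspaces and infinite sums, all spaces are compact, Hausdorff, zero-dimensional and of weight at most $\omega_1$, and all maps are continuous. So the zero-sets are the closed $G_\delta$-sets, and there are at most $\omega_1$ of them. A space is an \emph{F-space} if disjoint cozero-sets can be separated by a clopen set, i.e., if its clopen algebra has the countable separation property. A closed set is a \emph{P-set} if every $\sigma$-compact set that misses it lies in a clopen set that misses it. We use Parovi\v cenko's theorem (see \cite{vM}): a non-empty F-space without isolated points in which non-empty zero-sets have non-empty interior is homeomorphic to $\N^*$.

We write HS for hereditarily separable and HL for hereditarily Lindel\"of. Both properties are preserved by subspaces, countable unions and products with $2^\omega$. A compact space is HL iff its closed subsets are $G_\delta$. It is HS iff its closed subsets are separable, because compact spaces of countable spread are countably tight (see \cite{Ju}). A space that is both HS and HL will be called \emph{thin}.

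We always let $X=\St(\B)$. Embeddings $e$ are dual to surjections $f:\N^*\to X$, and $h\in E_e$ iff $h$ \emph{lifts}, i.e., $fH=hf$ for some autohomeomorphism $H$ of $\N^*$.

\section{Nice automorphisms}

The first half of Theorem~\ref{main} comes from a back-and-forth argument.

\begin{lemma}[$\CH$]\label{unique}
Let $F$ be thin and let $f_0,f_1:\N^*\to F$ be onto. Then $f_1H=f_0$ for some autohomeomorphism $H$ of $\N^*$.
\end{lemma}

\begin{proof}
Starting with $k_i^0=f_i$ and adding one coordinate at a time we define maps $k_0^\alpha,k_1^\alpha:\N^*\to F\times2^\alpha$ with the same range. By compactness, equality of the ranges persists at limits.

Let $\alpha<\omega_1$ and let $K$ be the common range at stage $\alpha$; it is thin. Given a clopen $a\subseteq\N^*$ put $A=k_0^\alpha[a]$ and $A'=k_0^\alpha[\N^*\setminus a]$, and let $D$ be a countable dense subset of $A\cap A'$. For $x\in D$ the fibre of $k_1^\alpha$ over $x$ is a non-empty zero-set, so it contains disjoint non-empty clopen sets $b_x$ and $b_x'$. The sets
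$$(k_1^\alpha)^{-1}[K\setminus A']\cup\bigcup_{x\in D}b_x
\quad\text{and}\quad
(k_1^\alpha)^{-1}[K\setminus A]\cup\bigcup_{x\in D}b'_x$$
are disjoint cozero-sets. If the clopen set $b$ contains the first and misses the second then $k_1^\alpha[b]=A$ and $k_1^\alpha[\N^*\setminus b]=A'$. So the characteristic functions of $a$ and $b$ can serve as the next coordinates of $k_0$ and $k_1$.

The same works with the two sides interchanged, hence every clopen set can be used on both sides. Then both maps $k_i^{\omega_1}$ are one-to-one and $H=(k_1^{\omega_1})^{-1}k_0^{\omega_1}$ is as required.
\end{proof}

\begin{theorem}[$\CH$]\label{nice}
A nice autohomeomorphism of $X$ lifts along every surjection $f:\N^*\to X$.
\end{theorem}

\begin{proof}
Let $h\neq\id$ be nice and $F=\cl\supp h$. Both $\supp h$ and $X\setminus F$ are open and $\sigma$-compact. So there is a clopen $c$ with $f^{-1}[\supp h]\subseteq c\subseteq f^{-1}[F]$, and then $f[c]=F=h[F]$. Lemma~\ref{unique} gives an autohomeomorphism $H$ of $c$ with $fH=hf$ on $c$. Extend it by the identity.
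\end{proof}

\section{Ugly embeddings}

We now build a copy of $\N^*$ out of $\omega_1$ levels and a top. The map to $X$ behaves on the levels in three ways, which can be told apart except over thin sets, and these three behaviours are distributed along stationary sets. The use of stationary sets as invariants is familiar from the rigid algebras of Shelah \cite{Sh} and Todor\v cevi\'c \cite{To}; gluing along P-sets is a standard tool, see \cite{vM}.

First some terminology. A \emph{z-map} is a surjection that takes zero-sets to zero-sets. By compactness it is enough that it take clopen sets to zero-sets. If $K=A_0\cup A_1$ with $A_0,A_1$ closed, to \emph{split $K$ along $A_0,A_1$} is to pass to $A_0\oplus A_1$, with its natural map onto $K$. This is a z-map if $A_0$ and $A_1$ are zero-sets. If $U\cap A_1=V\cap A_0=\emptyset$ then the preimages of $U$ and $V$ are separated by a clopen set. Splitting along $K,A$ is called \emph{adding a copy of $A$}.

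We shall build several continuous inverse sequences $\langle K_\xi:\xi\le\omega_1\rangle$ with surjective bonding maps. A map defined on $K_0$ is regarded as defined on every $K_\xi$. Each clopen set, zero-set or cozero-set of $K_{\omega_1}$ is the preimage of such a set in some $K_\xi$ with $\xi<\omega_1$. So by $\CH$ the usual bookkeeping lets us treat every finite tuple of such sets at some countable stage. If the maps $K_{\xi+1}\to K_\xi$ are z-maps then, by induction, so are all bonding maps. For example, splitting along the complements of all pairs of disjoint cozero-sets shows that \emph{every space is the image of an F-space under a z-map}.

\begin{lemma}\label{glue}
Let $P$ be a P-set in $K$. If $P$ and all clopen sets that miss $P$ are F-spaces then $K$ is an F-space.
\end{lemma}

\begin{proof}
Let $U,V$ be disjoint cozero-sets. Take a clopen $a$ that contains $U\cap P$ and misses $V\cap P$. Then $(U\setminus a)\cup(V\cap a)$ lies in a clopen $d$ that misses $P$. Take a clopen $b\subseteq d$ that contains $U\cap d$ and misses $V$. Now $(a\setminus d)\cup b$ separates $U$ from $V$.
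\end{proof}

\begin{defn}
Let $f:K\to X$ be a map and $Z$ a zero-set of $K$. Below, $Z'$ ranges over the zero-sets contained in $Z$, and $a$ over the clopen subsets of $K$. We say that $Z$ has
\begin{itemize}
\item \emph{type 1} if every $f[Z']$ is $G_\delta$ in $f[Z]$ and equals $f[a]$ for some $a\subseteq Z'$;
\item \emph{type 2} if $f[a]$ is separable for all $a\subseteq Z$, and whenever $f[Z']$ is HS but not HL there is an $a\subseteq Z'$ with $f[a]$ not $G_\delta$ in $f[Z']$;
\item \emph{type 3} if whenever $f[Z']$ is not HL there is an $a\subseteq Z'$ with $f[a]$ not $G_\delta$ in $f[Z']$, and whenever $f[Z']$ is not HS there is an $a\subseteq Z'$ with $f[a]$ not separable.
\end{itemize}
A zero-set that has one of these types is \emph{pure}. If $a$ ranges only over the clopen sets that miss a given set $S$, we speak of types \emph{off $S$}.
\end{defn}

Each type is inherited by smaller zero-sets. Each type is also preserved by any homeomorphism $H$ between clopen subsets of $K$ that satisfies $fH=hf$ for some autohomeomorphism $h$ of $X$.

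\begin{lemma}\label{two}
Let $F=f[Z]$. If $Z$ has types 1 and 3 then $F$ is HL. If $Z$ has types 2 and 3 then $F$ is HS. If $Z$ has types 1 and 2 then $F$ is HS if and only if it is HL.
\end{lemma}

\begin{proof}
Everything is immediate from the definition, except that HL implies HS in the last case. If $F$ is HL and $F'\subseteq F$ is closed then $Z\cap f^{-1}[F']$ is a zero-set with image $F'$. By type 1, $F'=f[a]$ for a clopen $a\subseteq Z$, and by type 2 it is separable.
\end{proof}

For the next four lemmas fix an F-space $Y$, a surjection $g:Y\to X$ and a partition of $Y$ into countably many zero-sets $Y_n$ such that
$$g\restr Y_n:Y_n\to g[Y_n]\text{ is a z-map for every }n.\leqno(*)$$
The first of them supplies the levels.

\begin{lemma}[$\CH$]\label{level}
Let $\varphi$ map an F-space $S$ onto a clopen set $C\subseteq Y$, and let $t\in\{1,2,3\}$. There are an F-space $L$ without isolated points that contains $S$ as a P-set, and an extension $\psi:L\to C$ of $\varphi$, such that
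\begin{enumerate}
\item every non-empty zero-set of $L$ contains a non-empty clopen set that misses $S$,
\item every $\psi^{-1}[Y_n]$ has type $t$ off $S$, with respect to $g\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $S\ne\emptyset$. Call a clopen set \emph{inner} if it misses $S$. We first find a space $K_0$ containing $S$ as a P-set, and an extension $\psi:K_0\to C$ of $\varphi$, such that
\begin{itemize}
\item[(A)] for every non-empty zero-set $Z$ there is an inner $d$ that meets $Z$ and satisfies $g\psi[Z\cap d]=g\psi[Z]$; if $t=2$ the equality is required only when $g\psi[Z]$ is HS;
\item[(B)] if $t=1$ then $\psi$ is a z-map, and if $t=2$ then all inner sets are separable.
\end{itemize}

Suppose $t\ne2$. List the clopen subsets of $C$ as $\{c_\xi:\xi<\omega_1\}$ and put
$$K_0=\bigl\{(\alpha,y,s)\in(\omega_1+1)\times C\times S:
(\forall\xi<\alpha)(y\in c_\xi\leftrightarrow\varphi(s)\in c_\xi)\bigr\}.$$
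This set is closed. Identify $s$ with $(\omega_1,\varphi(s),s)$ and let $\psi(\alpha,y,s)=y$. For $\alpha<\omega_1$ the part $d_\alpha$ of $K_0$ over $[0,\alpha]$ is inner, and it is a zero-set of the product. A zero-set $Z$ of $K_0$ is the trace of a zero-set of the product, whose sections are constant from some $\alpha<\omega_1$ on. As the sections of $K_0$ decrease, $\psi[Z]=\psi[Z\cap d_\alpha]$. This is a zero-set because the projection of the product onto $C$ is a z-map.

Suppose $t=2$. List the non-empty zero-sets of $S$ as $\{D_\xi:\xi<\omega_1\}$. Choose non-empty countable sets $N_\xi\subseteq D_\xi$ such that $g\varphi[N_\xi]$ is dense in $g\varphi[D_\xi]$ whenever the latter is separable. Put $S_\alpha=\cl\bigcup_{\xi\le\alpha}N_\xi$ for $\alpha<\omega_1$, put $S_{\omega_1}=S$, and let
$$K_0=\bigcup_{\alpha\le\omega_1}\{\alpha\}\times S_\alpha,\qquad\psi(\alpha,s)=\varphi(s).$$
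This set is closed in $(\omega_1+1)\times S$ because the $S_\alpha$ increase. Identify $S$ with $\{\omega_1\}\times S$. The part of $K_0$ over a countable interval is separable, so (B) holds. If $Z$ is a zero-set and $D=Z\cap S$ then the section of $Z$ at $\alpha$ is $D\cap S_\alpha$ for all large $\alpha$, so (A) follows from the choice of the $N_\xi$.

Now we build an inverse sequence over $K_0$ in which every step is a splitting along two sets whose intersection lies in an inner set. Then all bonding maps are one-to-one over $S$, so $S$ is a P-set in every $K_\xi$. For countable $\xi$ the map $K_\xi\to K_0$ is one-to-one over the complement of a single inner set, so $K_\xi$ satisfies (A). There are two kinds of tasks.

To treat disjoint cozero-sets $U,V$ contained in an inner set $d$, split $K_\xi$ along $K_\xi\setminus V$ and $d\setminus U$ if $t\ne2$, and along $(K_\xi\setminus d)\cup\cl U$ and $\cl(d\setminus\cl U)$ if $t=2$.

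To treat a non-empty zero-set $Z$, take $d$ as in (A) and put $F=g\psi[Z]$.
\begin{itemize}
\item If $t=1$, add a copy of $Z\cap d$.
\item If $t=2$ and $F$ is HS but not HL, take a closed $F'\subseteq F$ that is not $G_\delta$ in $F$. Choose a countable subset of $Z\cap d$ whose image is a dense subset of $F'$, and add a copy of its closure. For any other $F$ add a copy of one point of $Z\cap d$.
\item If $t=3$, add a copy of $Z\cap d$. Also add a copy of $Z\cap d\cap(g\psi)^{-1}[F']$ for one closed $F'\subseteq F$ that is not $G_\delta$ in $F$, and for one closed non-separable $F'\subseteq F$, as far as these exist.
\end{itemize}

Property (B) persists. For $t=1$ we split only along zero-sets. For $t=2$, regular closed subsets of a separable space are separable, and so is the limit of a countable inverse sequence of separable spaces with surjective bonding maps; an inner set of $K_{\omega_1}$, for which we need only that its image be separable, is the preimage of an inner set of an earlier stage.

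Let $L=K_{\omega_1}$. By the tasks of the first kind and Lemma~\ref{glue} it is an F-space. The tasks of the second kind give (1). They also divide every non-empty clopen set in two, so $L$ has no isolated points, and they provide all the clopen sets whose existence is demanded by type $t$. The remaining clauses of types 1 and 2 follow from (B) and $(*)$.
\end{proof}

Assign to every countable limit ordinal $\delta$ a clopen set $C_\delta\subseteq Y$ and a number $t_\delta\in\{1,2\}$, so that each possible pair is assigned to a stationary set of ordinals. For the other $\delta<\omega_1$ let $C_\delta=\emptyset$ and $t_\delta=1$.

\begin{lemma}[$\CH$]\label{tower}
There are a copy $\Omega$ of $\N^*$, partitioned as $\Omega=Y\cup\bigcup_{\delta<\omega_1}L_\delta$, and a retraction $q:\Omega\to Y$ with the following properties, where $f=gq$, $W_\delta=\bigcup_{\alpha<\delta}L_\alpha$ and $\Omega_\delta=W_\delta\cup L_\delta$.
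\begin{enumerate}
\item $\Omega_\delta$ is clopen and $q[L_\delta]=Y$. For limit $\delta$ even $q[L_\delta\cap\cl W_\delta]=Y$.
\item With respect to $f$, the zero-set $L_\delta\cap q^{-1}[Y_n\cap C_\delta]$ has type $t_\delta$, and $L_\delta\cap q^{-1}[Y_n\setminus C_\delta]$ has type 3.
\item If $Z$ is a zero-set of $\Omega$ then $Z\setminus W_\delta=q^{-1}[Z\cap Y]\setminus W_\delta$ for all large $\delta<\omega_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define the $\Omega_\delta$, each a copy of $\N^*$, and $q$ on them by recursion. If $\delta$ is not a limit, obtain $L_\delta$ and $q\restr L_\delta$ from Lemma~\ref{level} with $\varphi=\id_Y$ and $t=3$, and put $\Omega_\delta=W_\delta\oplus L_\delta$. Type 3 off a set implies type 3, so (2) holds.

If $\delta$ is a limit then $W_\delta$ is a sum of countably many copies of $\N^*$. So $\beta W_\delta$ and its closed subset $S=\beta W_\delta\setminus W_\delta$ are F-spaces of weight $\cc$. Extend $q$ over $\beta W_\delta$; by compactness $q[S]=Y$. Apply Lemma~\ref{level} to the restriction of $q$ to $S\cap q^{-1}[C_\delta]$ with $t=t_\delta$, and to its restriction to the rest of $S$ with $t=3$. Let $L_\delta$ be the sum of the two resulting spaces. Obtain $\Omega_\delta$ by gluing $L_\delta$ to $\beta W_\delta$ along $S$, and extend $q$ by the two maps $\psi$.

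The space $\Omega_\delta$ is zero-dimensional, since clopen subsets of $S$ extend to both sides, and it has no isolated points. It contains $\beta W_\delta$ as a P-set, so it is an F-space by Lemma~\ref{glue}. The clopen subsets of $\Omega_\delta$ that lie in $L_\delta$ are exactly the clopen subsets of $L_\delta$ that miss $S$. This gives (2). It also shows that a non-empty zero-set contained in $L_\delta$ has non-empty interior; any other non-empty zero-set meets some earlier $\Omega_\alpha$. So $\Omega_\delta$ is a copy of $\N^*$.

Finally let $\Omega$ be the Stone space of the algebra of subsets of $W=\bigcup_\delta\Omega_\delta$ generated by the compact open sets and the sets $q^{-1}[C]$, for $C$ clopen in $Y$. Modulo the compact open sets this algebra is the clopen algebra of $Y$. Thus $\Omega\setminus W$ can be identified with $Y$, and $q$ extends to a retraction. Property (3) holds for clopen sets and hence for zero-sets. It implies that every non-empty zero-set meets some $\Omega_\delta$. As $Y$ is a P-set, Lemma~\ref{glue} and Parovi\v cenko's theorem show that $\Omega$ is a copy of $\N^*$.
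\end{proof}

\begin{lemma}\label{pure}
If $Z$ is a pure zero-set of $\Omega$ then $g[Z\cap Y]$ is thin.
\end{lemma}

\begin{proof}
It suffices to consider $D=Z\cap Y_n$. For all large $\delta$ the zero-set $L_\delta\cap q^{-1}[D]$ is contained in $Z$ and so has the type of $Z$. Its image is $g[D]$. By choosing $\delta$ suitably we can give it, in addition, whichever of the three types we like. Using each of the two other types in Lemma~\ref{two} we find that $g[D]$ is HS and HL.
\end{proof}

The next lemma says that a lifting can move the top $Y$ only over thin sets.

\begin{lemma}\label{key}
Let $H:a\to a'$ be a homeomorphism between clopen subsets of $\Omega$, and $h$ an autohomeomorphism of $X$ with $fH=hf$ on $a$. If $C\subseteq a\cap Y$ is clopen in $Y$ and $qH[C]\cap C=\emptyset$ then $g[C]$ is thin.
\end{lemma}

\begin{proof}
Restricting $H$ to $\{p\in a:q(p)\in C,\ qH(p)\notin C\}$ we may assume that $a\cap Y=q[a]=C$ and $q[a']\cap C=\emptyset$. For $\alpha<\omega_1$ put
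$$u_\alpha=Y\cap H^{-1}[a'\cap\Omega_\alpha],\qquad v_\alpha=Y\cap H[a\cap\Omega_\alpha].$$
These form two increasing sequences of clopen subsets of $Y$. Each $\Omega_\alpha$ is a countable union of pure zero-sets, and $H$ and $H^{-1}$ preserve types. So $g[u_\alpha]$ and $g[v_\alpha]$ are thin by Lemma~\ref{pure}.

By Lemma~\ref{tower}(3) there is a closed unbounded set of limit ordinals $\delta$ such that $q^{-1}[C]\setminus W_\delta\subseteq a$ and, for all $\alpha<\delta$,
$$H^{-1}[a'\cap\Omega_\alpha]\subseteq W_\delta\cup q^{-1}[u_\alpha],\qquad
H[a\cap\Omega_\alpha]\subseteq W_\delta\cup q^{-1}[v_\alpha].$$
Given $t\in\{1,2\}$ choose such a $\delta$ with $(C_\delta,t_\delta)=(C,t)$, and put $Z=L_\delta\cap H^{-1}[a'\cap L_\delta]$. We claim that
$$g[C]\subseteq g[u_\delta]\cup h^{-1}\bigl[g[v_\delta]\bigr]\cup f[Z].\leqno(**)$$
Let $y\in C$ and take $p\in L_\delta\cap\cl W_\delta$ with $q(p)=y$. Then $p\in a$, so $p\in\cl(a\cap W_\delta)$. Hence $H(p)$ belongs to the closed set $\Omega_\delta\cup q^{-1}[v_\delta]$. If $H(p)\in W_\delta$ then $y\in u_\delta$. If $H(p)\in q^{-1}[v_\delta]$ then $hg(y)=fH(p)\in g[v_\delta]$. In the remaining case $H(p)\in L_\delta$, so $p\in Z$. This proves $(**)$.

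Now $Z$ is the union of the countably many zero-sets $Z\cap q^{-1}[Y_n]\cap(qH)^{-1}[Y_m]$. Each of them has type $t$. Each also has type 3, because $H$ maps it into $L_\delta\cap q^{-1}[Y_m\setminus C]$. By Lemma~\ref{two}, $f[Z]$ is HL if $t=1$ and HS if $t=2$. So $(**)$, used once for each $t$, shows that $g[C]$ is thin.
\end{proof}

We are ready for the second half of Theorem~\ref{main}.

\begin{theorem}[$\CH$]\label{ugly}
Every Boolean algebra $\B$ of size at most $\cc$ has an embedding $e:\B\to\PNfin$ such that all elements of $E_e$ are nice.
\end{theorem}

\begin{proof}
Call a subset of $X$ \emph{small} if it is a thin zero-set. Closed subsets and finite unions of small sets are small. Let $\{V_r:r\in J\}$ be a maximal disjoint family of non-empty small clopen sets, indexed without repetitions by a set $J\subseteq2^\omega$, which may be empty. Let $\{x_{r,k}:k\in\omega\}$ be dense in $V_r$. List as $\{F_n:n\in\omega\}$ the sets
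$$F(I,k)=\cl\{x_{r,k}:r\in I\cap J\},\qquad I\subseteq2^\omega\text{ clopen},\ k\in\omega.$$
Note that $F(I,k)\cap V_r$ is $\{x_{r,k}\}$ if $r\in I$ and is empty otherwise. Put $F_\omega=X$. Take a z-map from an F-space $Y$ onto the closed subset $\bigcup_{n\le\omega}F_n\times\{n\}$ of $X\times(\omega+1)$. Let $g$ be its composition with the projection onto $X$, and let $Y_n$ be the preimage of $F_n\times\{n\}$. Then $(*)$ holds, and $Y_n$ is clopen for $n<\omega$. Let $e$ be dual to the map $f:\Omega\to X$ of Lemma~\ref{tower}.

Suppose that $h$ lifts to $H$. Put $O=\supp h$ and $\theta=qH\restr Y$, so that $g\theta=hg$. For every clopen $C\subseteq Y$ Lemma~\ref{key} applies to $C\setminus\theta^{-1}[C]$, hence
$$g\bigl[C\setminus\theta^{-1}[C]\bigr]\text{ is thin.}\leqno(\dagger)$$

\smallskip
\emph{Claim 1. Every cozero-set $U\subseteq O$ has small closure.}

Assume first that $h[U]\cap U=\emptyset$. Take a clopen $C\subseteq Y$ that contains $g^{-1}[U]$ and misses $g^{-1}[h[U]]$. Then $C'=C\setminus\theta^{-1}[C]$ still contains $g^{-1}[U]$. By $(*)$ and $(\dagger)$, $g[C'\cap Y_\omega]$ is a small set containing $U$.

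The general case follows by the usual three-colouring argument. Write $U$ as a disjoint union of clopen sets $b_k$ with $h[b_k]\cap b_k=\emptyset$. Recursively give $x\in b_k$ the least colour in $\{0,1,2\}$ that differs from the colours of those among $h(x)$ and $h^{-1}(x)$ that lie in $\bigcup_{j<k}b_j$. The colouring is locally constant, so it divides $U$ into three cozero-sets, each disjoint from its image under $h$.

\smallskip
In particular all clopen subsets of $X$ contained in $O$ are small. By maximality $O\cap\bigcup_rV_r$ is dense in $O$.

\smallskip
\emph{Claim 2. $O$ meets only countably many $V_r$.}

If $O$ meets $V_r$ then $h[O\cap V_r]$ is a non-empty open subset of $O$, so it meets some $V_s$. Hence there is a $k$ with $x_{r,k}\in O$ and $h(x_{r,k})\in V_s$. Choose $I$ with $r\in I$, and with $s\notin I$ in case $s\ne r$. Whether or not $s=r$, we have $x_{r,k}\in F(I,k)$ and $h(x_{r,k})\notin F(I,k)$.

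So if the claim fails, there is an $n<\omega$ such that $F_n\setminus h^{-1}[F_n]$ meets uncountably many $V_r$ and therefore has an uncountable discrete subset. But $F_n\setminus h^{-1}[F_n]\subseteq g[Y_n\setminus\theta^{-1}[Y_n]]$, contrary to $(\dagger)$.

\smallskip
Each $O\cap V_r$ is $\sigma$-compact, as $V_r$ is HL. By Claim 2, $O\cap\bigcup_rV_r$ is a cozero-set. By Claim 1 its closure, which is $\cl O$, is small. So $h$ is nice.
\end{proof}

\begin{corollary}[$\CH$]\label{char}
A Boolean algebra $\B$ of size at most $\cc$ has an embedding into $\PNfin$ with $E_e=\{\id\}$ if and only if no thin clopen subset of $\St(\B)$ has a non-trivial autohomeomorphism. This is the case if the ultrafilters of uncountable character are dense in $\St(\B)$, and in particular if $\mathfrak u(\B)>\omega$.
\end{corollary}

\begin{proof}
An autohomeomorphism of a thin clopen set, extended by the identity, is nice. Conversely, if $h\ne\id$ is nice, take a non-empty clopen $b$ with $h[b]\cap b=\emptyset$. Then $b\cup h[b]$ is thin and its two halves can be interchanged. Now apply Theorems~\ref{nice} and~\ref{ugly}. For the last sentence, note that the points of a thin clopen set have countable character.
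\end{proof}

\section{Intermediate embeddings}\label{inter}

A subgroup $G$ of $\Aut(\B)$ is \emph{full} if it contains every automorphism $h$ for which $X$ has a finite clopen partition on each piece of which $h$ agrees with an element of $G$. Every $E_e$ is full, since liftings can be pieced together over the preimages of the pieces. We prove a converse.

\begin{theorem}[$\CH$]\label{group}
Let $|\B|=\cc$ and $\mathfrak u(\B)>\omega$, and let $G$ be a subgroup of $\Aut(\B)$ of size at most $\cc$. There is an embedding $e$ such that $G\subseteq E_e$ and, for every $h\in E_e$, the space $X$ is covered by finitely many zero-sets on each of which $h$ agrees with an element of $G$.
\end{theorem}

\begin{proof}
Take a z-map $g$ from an F-space $Y$ onto $X$, with the trivial partition of $Y$, and let $f:\Omega\to X$ be as in Lemma~\ref{tower}. No non-empty zero-set of $X$ is thin, as $X$ has no $G_\delta$-points. So Lemmas~\ref{pure} and~\ref{key} give:
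\begin{enumerate}
\item no pure zero-set of $\Omega$ meets $Y$;
\item if $H:a\to a'$ and $h$ are as in Lemma~\ref{key} then $qH$ is the identity on $a\cap Y$, and so $h$ is the identity on $g[a\cap Y]$.
\end{enumerate}

Let $T=G\times\Omega$, with $G$ discrete and acting by left multiplication, and put $f'(\gamma,p)=\gamma f(p)$. Fix a countable family $\mathcal I$ of subsets of $G$ that separates points. Let $K_0$ be the Stone space of the algebra of subsets of $T$ generated by the compact open sets, the preimages under $f'$ of clopen sets, and the sets $\gamma I\times\Omega$ with $\gamma\in G$ and $I\in\mathcal I$. Then $T$ is open in $K_0$, the group $G$ acts on $K_0$, and $f'$ extends to an equivariant map on $K_0$. Each point of $K_0\setminus T$ lies in a zero-set that misses $T$: the sets $I\times\Omega$ determine a zero-set around it that meets at most one summand $\{\gamma\}\times\Omega$, and that summand can be removed.

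We build an inverse sequence over $K_0$ using an equivariant form of splitting. Given a closed cover $A_0,A_1$ of $K_\xi$ with $A_0\cap A_1\cap T=\emptyset$, let
$$K_{\xi+1}=\{(z,s)\in K_\xi\times2^G:(\forall\gamma\in G)(\gamma^{-1}z\in A_{s(\gamma)})\},$$
with $G$ acting on $2^G$ by the shift. The projection onto $K_\xi$ is equivariant, onto, and one-to-one over $T$. It maps the clopen set $\{(z,s):s(\id)=i\}$ onto $A_i$.

Given disjoint cozero-sets, use a separating clopen set in each summand of $T$ to enlarge them to disjoint open sets that cover $T$, and split along the complements. Given a non-empty zero-set $Z$ that misses $T$, add copies of $Z$ and of its closed subsets as in the case $t=3$ of Lemma~\ref{level}, with $Z$ in place of $Z\cap d$. The limit $K$ is a copy of $\N^*$ in which $T$ is open and every point outside $T$ lies in a zero-set of type 3. Let $e$ be dual to $f':K\to X$. As $f'$ is equivariant, $G\subseteq E_e$.

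Let $h$ lift to $H$. By (1), $H$ maps $\{\id\}\times Y$ into $T$. So $Y$ is covered by finitely many of the clopen sets $a_\gamma=\{p\in\Omega:H(\id,p)\in\{\gamma\}\times\Omega\}$. Writing $H(\id,p)=(\gamma,H_\gamma(p))$ for $p\in a_\gamma$ we have $fH_\gamma=\gamma^{-1}hf$. By (2), $h$ agrees with $\gamma$ on the zero-set $g[a_\gamma\cap Y]$.
\end{proof}

\begin{corollary}[$\CH$]
Let $\B$ be an atomless algebra of size $\cc$ with the countable separation property. A subgroup of $\Aut(\B)$ of size at most $\cc$ is of the form $E_e$ if and only if it is full.
\end{corollary}

\begin{proof}
An F-space without isolated points has no $G_\delta$-points, so Theorem~\ref{group} applies. If two zero-sets cover an F-space, separating their complements gives a clopen partition that refines the cover. By induction the same holds for finitely many zero-sets.
\end{proof}

The measure algebra and the Cohen algebra have $\cc$ automorphisms, so for them the groups $E_e$ are precisely the full groups. For instance, there is an embedding of the measure algebra along which exactly the measure-preserving automorphisms extend.

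\section{Rigid embeddings}\label{rigid}

We turn to $R_e$. As in \cite{BDH}, we use non-homeomorphic P-sets as fibres, and we rely on the same two results. Dow, Gubbi and Szyma\'nski \cite{DGS} constructed $2^\cc$ pairwise non-homeomorphic separable extremally disconnected compact spaces. By Balcar, Frankiewicz and Mills \cite{BFM} (see also \cite[Theorem 1.4.4]{vM}), under $\CH$ every compact zero-dimensional F-space of weight at most $\cc$ embeds in $\N^*$ as a nowhere dense P-set.

\begin{lemma}[$\CH$]\label{different}
There are non-empty F-spaces $S_\xi$, $\xi<\omega_1$, without isolated points such that no non-empty clopen subset of one is homeomorphic to a clopen subset of another.
\end{lemma}

\begin{proof}
Given $S_\eta$ for $\eta<\xi$, let $\mathcal K$ consist of their non-empty clopen subsets and a one-point space. Suppose that in a separable extremally disconnected space the clopen copies of members of $\mathcal K$ form a $\pi$-base. Then the space is the \v Cech--Stone compactification of a countable sum of members of $\mathcal K$, and there are at most $\cc$ such spaces. So one of the spaces from \cite{DGS} has a non-empty clopen subset $S_\xi$ that contains no clopen copy of a member of $\mathcal K$.
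\end{proof}

\begin{theorem}[$\CH$]\label{Re}
Let $|\B|=\cc$ and suppose that every non-empty zero-set of $\St(\B)$ contains a copy of $\beta\N$. Then there is an embedding $e:\B\to\PNfin$ with $R_e=\{\id\}$.
\end{theorem}

\begin{proof}
Let $M_\xi$ be a copy of $\N^*$ containing $S_\xi$ as a nowhere dense P-set. The quotient $M_\xi/S_\xi$, in which $S_\xi$ is collapsed to a point, is an F-space by Lemma~\ref{glue}.

We build an inverse sequence over $K_0=X$ and write $f$ for the maps to $X$. At certain stages $\xi$ we add $M_\xi$ as a clopen set, over which all later bonding maps are one-to-one. Only these $M_\xi$ are considered below, and we put $F_\xi=f[M_\xi]$. Let $Q_\xi=K_\xi\setminus\bigcup_{\eta<\xi}M_\eta$. Each $Q_{\xi+1}$ will be $Q_\xi$ or a splitting of $Q_\xi$ along zero-sets, and at limits $Q_\xi$ is the limit of its predecessors. So $f\restr Q_\xi$ is always a z-map onto $X$.

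Given disjoint cozero-sets in $K_\xi$, enlarge them to disjoint cozero-sets that cover the countably many $M_\eta$ present, and split along the complements.

Given a zero-set $Z$ that meets $Q_\xi$, take a copy of $\beta\N$ in $f[Z\cap Q_\xi]$. Choosing preimages of its isolated points gives a continuous section $s:\beta\N\to Z\cap Q_\xi$ of $f$. Non-empty $G_\delta$-sets of $\N^*$ have non-empty interior. So in the remainder of this copy there is a non-empty relatively clopen set $P$ that, for every $\eta<\xi$, is contained in $F_\eta$ or disjoint from it. Embed $M_\xi/S_\xi$ in $P$ as a nowhere dense set $F_\xi$. Put $K_{\xi+1}=K_\xi\oplus M_\xi$, the bonding map on $M_\xi$ being the quotient map onto $F_\xi$ followed by $s$.

In the limit $K=K_{\omega_1}$, with $Q=Q_{\omega_1}$, we have:
\begin{enumerate}
\item every zero-set that meets $Q$ contains some $M_\xi$;
\item $f\restr M_\xi$ collapses $S_\xi$ to a point $x_\xi$ and makes no other identifications;
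\item if $\eta<\xi$ then $F_\xi\cap F_\eta$ is nowhere dense in $F_\eta$.
\end{enumerate}
The space $K$ is an F-space. By (1) it is a copy of $\N^*$ in which $\bigcup_\xi M_\xi$ is dense. Since $f[Q]=X$, (1) also shows that the points $x_\xi$ are dense in $X$. Let $e$ be dual to $f:K\to X$, and let $H$ and $h$ be autohomeomorphisms with $fH=hf$. We must show that $H=\id$.

Let $\Sigma$ be the set of points that have no neighbourhood on which $f$ is one-to-one. Then $H[\Sigma]=\Sigma$ and $\Sigma\cap M_\xi=S_\xi$. By (1), $\bigcup_\eta S_\eta$ is dense in $\Sigma$. So $H[S_\xi]$ meets some $S_\eta$, in a set that is clopen in both. By Lemma~\ref{different}, $\eta=\xi$, whence $h(x_\xi)=x_\xi$. Thus $h=\id$.

If $H\ne\id$ there are $\xi$, $\eta$ and a non-empty clopen $a\subseteq M_\xi\setminus S_\xi$ with $H[a]\subseteq M_\eta\setminus S_\eta$ and $H[a]\cap a=\emptyset$. The set $f[a]=fH[a]$ is open in both $F_\xi$ and $F_\eta$. By (3), $\xi=\eta$, and this contradicts (2).
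\end{proof}

\begin{corollary}[$\CH$]
Let $|\B|=\cc$. If $\mathfrak r(\B)>\omega$, or if $\B$ is atomless and has the countable separation property, then $R_e=\{\id\}$ for some embedding $e$.
\end{corollary}

\begin{proof}
Let $Z=\bigcap_nb_n\ne\emptyset$ with $b_n$ clopen. In the first case choose $c_\alpha\in\B$, for $\alpha<\omega_1$, splitting every non-zero element of the algebra generated by the $b_n$ and the earlier $c_\beta$. The $c_\alpha$ define a map of $Z$ onto $2^{\omega_1}$. This cube contains a copy of $\beta\N$, over which the map has a section. In the second case $Z$ is an infinite F-space, so it contains a copy of $\beta\N$.
\end{proof}

\section{Concluding remarks}

We finish with some examples and a question. First, Lemma~\ref{unique} is sharp.

\begin{proposition}[$\CH$]
Let $|\B|\le\cc$. Any two embeddings of $\B$ into $\PNfin$ differ by an automorphism of $\PNfin$ if and only if $\St(\B)$ is thin.
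\end{proposition}

\begin{proof}
Sufficiency is Lemma~\ref{unique}. For necessity apply Lemma~\ref{tower} to $Y=Y_0\oplus Y_1$, where each $Y_i$ is an F-space with a z-map onto $X$. The two sets $q^{-1}[Y_i]$ are copies of $\N^*$ that $f$ maps onto $X$. If a homeomorphism $H$ between them satisfies $fH=f$ then $X$ is thin by Lemma~\ref{key}.
\end{proof}

The double arrow space is thin, so all automorphisms of its clopen algebra extend along all embeddings. Its square is also separable and first countable, but has no non-empty thin clopen subset. So the clopen algebra of the square has an embedding with $E_e=\{\id\}$, although all its ultrafilters are countably generated. For the algebra of finite and cofinite subsets of $\omega_1$ the least $E_e$ consists of the permutations with finite support.

Question 4.5 of \cite{BDH} asks for the algebras that admit an embedding with $R_e=\{\id\}$. The condition $\mathfrak u(\B)>\omega$ is necessary: the fibre over a $G_\delta$-point contains a non-empty clopen set, and every autohomeomorphism supported there belongs to $R_e$. Under $\diamondsuit$ it is not sufficient. The space below is of the kind introduced by Fedorchuk \cite{Fe} (see also \cite[Section 5]{HK}); we include its construction.

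\begin{proposition}[$\diamondsuit$]
There is an algebra $\B$ with $|\B|=\mathfrak u(\B)=\omega_1$ such that, for every embedding $e$, some non-trivial automorphism of $\PNfin$ fixes $e[\B]$ pointwise.
\end{proposition}

\begin{proof}
Fix closed sets $F_\alpha\subseteq2^\alpha$, for $\omega\le\alpha<\omega_1$, such that every closed $F\subseteq2^{\omega_1}$ projects onto $F_\alpha$ for stationarily many $\alpha$. We build a continuous inverse sequence of spaces $X_\alpha\subseteq2^\alpha$, starting with $X_\omega=F_\omega=2^\omega$. Call $\beta$ active if $F_\beta\subseteq X_\beta$ and $F_\beta$ has no isolated points. We require that for active $\beta\le\alpha$ the full preimage of $F_\beta$ in $X_\alpha$ map irreducibly onto $F_\beta$; then it has no isolated points either.

At stage $\alpha$ we are given a point $x\in X_\alpha$. Partition $X_\alpha\setminus\{x\}$ into a sequence of clopen sets converging to $x$. Distribute these over two open sets $U_0,U_1$ so that $x\in\cl(F\cap U_0)\cap\cl(F\cap U_1)$ for each of the countably many preimages $F$ that contain $x$. Split along $U_0\cup\{x\}$ and $U_1\cup\{x\}$. This step preserves the requirement, as do limit steps. Arrange that over every point of every $X_\beta$ some point is split later. Then $X=X_{\omega_1}$ has no $G_\delta$-points. If a closed $F\subseteq X$ has no isolated points then neither have its projections to $2^\alpha$ for a closed unbounded set of $\alpha$. So $F$ projects onto $F_\beta$ for an active $\beta$. By irreducibility $F$ is the full preimage of $F_\beta$. Hence $F$ is a $G_\delta$-set with a countable $\pi$-base.

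Let $\B$ be the clopen algebra of $X$ and identify it with its image under $e$. If $f[a]$ has an isolated point for some clopen $a$ then $f$ is constant on a non-empty clopen set, and we are done. Otherwise every $f[a]$ is a $G_\delta$-set with a countable $\pi$-base. So for each $a$ there is a countable $B_a\subseteq\B$ such that $f[a']=f[a]$ whenever $a'$ meets the same members of $B_a$ as $a$ does.

Let $\C\subseteq\C'$ be countable subalgebras of $\PNfin$, and let $\sigma$ embed $\langle\B\cup\C\rangle$ into $\PNfin$ and fix $\B$ pointwise. Put $B'=\bigcup_{a\in\C'}B_a$. By the countable saturation of $\PNfin$, the restriction of $\sigma$ to $\langle B'\cup\C\rangle$ extends to an embedding $\tau$ of $\langle B'\cup\C'\rangle$. Then $f[\tau(a)]=f[a]$ for $a\in\C'$, that is, $a$ and $\tau(a)$ meet the same members of $\B$. By Sikorski's criterion $\sigma$ extends to an embedding of $\langle\B\cup\C'\rangle$. Going back and forth $\omega_1$ times we extend $\sigma$ to an automorphism of $\PNfin$.

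It remains to find a non-trivial $\sigma$. Let $a$ split all members of a countable $\pi$-base of $X$. Then $f[a]=f[a^c]=X$, so $a$ and $a^c$ can be interchanged over $\B$.
\end{proof}

Thus Theorem~\ref{Re} is only a partial answer to \cite[Question 4.5]{BDH}, and we leave the following open.

\begin{question}
Is it consistent with $\CH$ that every algebra with $|\B|=\mathfrak u(\B)=\omega_1$ has an embedding into $\PNfin$ with $R_e=\{\id\}$?
\end{question}

\end{document}
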